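# A SHORT PROOF OF PATYI'S THEOREM ON HOLOMORPHIC BANACH VECTOR BUNDLES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\Omega$ be a pseudoconvex open set with plurisubharmonic domination in a Banach space with a Schauder basis. Patyi proved that every holomorphic Banach vector bundle over $\Omega$ is acyclic, is stably trivial in a generalized sense, and is holomorphically trivial if it is continuously trivial. We give a short proof of the full theorem. Acyclicity comes first, by a linear argument. The Oka principle then follows from it with no further estimates: a holomorphic connection lets us deform the bundle to the trivial one, and the vanishing of $H^1$ shows that the deformation does not change the bundle.

MSC 2020: 32L05, (32L10, 32L20, 32Q56, 46G20)

Key words: Banach vector bundles, Oka principle, holomorphic connections, sheaf cohomology.

## 1. INTRODUCTION.

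This paper concerns Theorem B and the Oka–Grauert principle for vector bundles whose base and fiber may both be infinite dimensional. Write $\mathcal O^E$ for the sheaf of holomorphic sections of a bundle $E$, and $\mathcal O^Z$ if $E$ is the product bundle with fiber $Z$. The starting point is a theorem of Lempert.

**Theorem 1.1.** (Lempert, [L3]) *If $\Omega$ is a pseudoconvex open set in a Banach space with a countable unconditional basis, then $H^q(\Omega,\mathcal O^E)=0$ for all $q\ge1$ and all holomorphic Banach vector bundles $E\to\Omega$.*

As in [L2], *plurisubharmonic domination* in $\Omega$ means that every locally upper bounded function $\Omega\to\mathbb R$ lies strictly below some continuous plurisubharmonic function.

**Theorem 1.2.** (Lempert, [L2], for unconditional bases; Patyi, [P4]) *Every pseudoconvex open set in a Banach space with a Schauder basis has plurisubharmonic domination.*

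Our aim is a new proof of the following result. We keep its original hypothesis of domination, which Theorem 1.2 later showed to be automatic. Theorems 1.1 and 1.2 will not be used.

**Theorem 1.3.** (Patyi, [P2]) *Suppose that $X$ is a Banach space with a Schauder basis, and that $\Omega\subset X$ is a pseudoconvex open set with plurisubharmonic domination. Every holomorphic Banach vector bundle $E\to\Omega$, with fiber $Z$ say, has the following properties.*

(a) *$H^q(\Omega,\mathcal O^Z)=0$ for all $q\ge1$.*

(b) *If $1\le p<\infty$ and $Z_1=\ell_p(Z)$, then $E\oplus(\Omega\times Z_1)\cong\Omega\times Z_1$ holomorphically.*

(c) *$H^q(\Omega,\mathcal O^E)=0$ for all $q\ge1$.*

(d) *Continuous triviality of $E$ implies holomorphic triviality.*

(e) *$E$ is holomorphically trivial when $Z=\ell_2$.*

(f) *$E$ is holomorphically trivial when $\Omega$ is contractible.*

Most of the proof in [P2] is spent on (d). It rebuilds Grauert's nonabelian theory over an infinite dimensional base, and obtains (c) as a corollary. We go in the opposite direction. Sections 2–5 prove (c) directly, §§6–7 deduce (d) from (c), and §8 derives the rest.

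Banach spaces are complex, and $\mathrm{GL}(Z)$ carries the norm topology. Holomorphic and continuous bundles are given by holomorphic and continuous $\mathrm{GL}(Z)$-valued cocycles. A *frame* of $E$ over $U$ is a trivialization, written as a family of isomorphisms $e(x):Z\to E_x$, $x\in U$. An open set is pseudoconvex if its finite dimensional slices are. For a proper open subset this is equivalent to plurisubharmonicity of minus the logarithm of the distance to the complement [M, §37].

The substantial input to the proof is the classical theory over a *finite dimensional* base.

**Theorem 1.4.** (Bungart, [B]; Leiterer, [Lt]; for finite rank see [C, H]) *Let $F$ be a holomorphic Banach vector bundle over a finite dimensional Stein manifold $M$.*

(a) *$H^q(M,\mathcal O^F)=0$ for $q\ge1$.*

(b) *If $K\subset M$ is compact and holomorphically convex in $M$, then every holomorphic section of $F$ near $K$ is a uniform limit on $K$ of holomorphic sections over $M$.*

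(c) *Every continuous frame of $F$ over $M$ is homotopic, through continuous frames, to a holomorphic frame.*

Apart from this we use Kuiper's theorem for part (e), and textbook facts. No lemma is taken from [L1–L3] or [P1–P4]. The ideas that we owe to earlier work are listed in §9.

## 2. EXHAUSTION.

Here we construct a radius function, and from it a family of tubes about the finite dimensional slices of $\Omega$. From now on $X$ and $\Omega$ are as in Theorem 1.3.

Let $\pi_n$ be the projection onto the span $X_n$ of the first $n$ basis vectors, with $\pi_0=0$. (If $\dim X<\infty$, let $\pi_n=1$ for $n\ge\dim X$.) Put $\varrho_n=1-\pi_n$ and $\Omega_n=\Omega\cap X_n$. After passing to the equivalent norm $\sup_{m,n}\|\pi_mx-\pi_nx\|$ we have $\|\pi_n\|,\|\varrho_n\|\le1$, and so
$$
\|\pi_mx-\pi_nx\|\le\|\varrho_nx\|,\qquad \|\varrho_mx\|\le\|\varrho_nx\|\qquad(m\ge n).\tag{2.1}
$$

**Proposition 2.1.** *For each open covering $\mathfrak N$ of $\Omega$ there is a $1$-Lipschitz function $r:X\to[0,1]$ such that $\Omega=\{r>0\}$, $-\log r$ is plurisubharmonic on $\Omega$, $r(x)\le e^{-\|x\|}$, and each ball*
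$$B_a=\{x:\|x-a\|<r(a)\},\qquad a\in\Omega,$$
*lies in a member of $\mathfrak N$.*

*Proof.* For $x\in\Omega$ let $\ell(x)$ be the supremum of the radii $\le1$ of those balls about $x$ that lie in a member of $\mathfrak N$. As $\ell$ is locally bounded away from $0$, there is a continuous plurisubharmonic $\psi$ with $\psi(x)>\|x\|-\log\ell(x)$. The open set
$$\{(x,\lambda)\in\Omega\times\mathbb C:\log|\lambda|+\psi(x)<0\}$$
is pseudoconvex. Let $r(x)$ be the distance from $(x,0)$ to its complement, in the norm $\|x\|+|\lambda|$. Then $r$ is $1$-Lipschitz, it is positive exactly on $\Omega$, and $-\log r$ is plurisubharmonic. The other claims follow from $r(x)\le e^{-\psi(x)}<\ell(x)e^{-\|x\|}$ on $\Omega$. ∎

Given such an $r$, define for $n\ge1$
$$
\mu_n(x)=(\pi_nx,\|\varrho_nx\|)\quad\text{on }X,\qquad
\varphi_n(x,\lambda)=\frac{\|\varrho_nx\|+|\lambda|+1/n}{r(x)}\quad\text{on }\Omega\times\mathbb C .
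$$
For $0<t\le1$ and $a\in\Omega$ let
$$
\begin{aligned}
D_n(t)&=\{(\zeta,\lambda)\in\Omega_n\times\mathbb C:\varphi_n(\zeta,\lambda)<t\},\\
D'_n(t)&=\{(\zeta,\lambda)\in\Omega_{n+1}\times\mathbb C:\varphi_n(\zeta,\lambda)<t\},\\
D_n^a(t)&=\{(\zeta,\lambda)\in X_n\times\mathbb C:\|\zeta-a\|+|\lambda|+1/n<t\,r(a)\}.
\end{aligned}
$$
These are finite dimensional sets, possibly empty. The corresponding open subsets of $X$ are the *tube* $T_n(t)=\mu_n^{-1}D_n(t)$ and the sets $U_n^a(t)=\mu_n^{-1}D_n^a(t)$. Write $\mathfrak U_n(t)=(U_n^a(t))_{a\in\Omega}$.

**Proposition 2.2.** (a) *The sets $D_n^a(t)$, $a\in\Omega$, are convex and have union $D_n(t)$. Thus $\mathfrak U_n(t)$ is a covering of $T_n(t)$. Moreover $U_n^a(t)\subset B_a$.*

(b) *For every $m$, $\log\varphi_n$ is a continuous plurisubharmonic exhaustion function on $\Omega_m\times\mathbb C$. Thus $D_n(t)$ is Stein, $D_n(t/2)\Subset D_n(t)$, and finitely many members of $\mathfrak U_n(t)$ cover $T_n(t/2)$.*

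(c) *$U_n^a(t/2)\subset U_m^a(t)$ for $m\ge n$. Given $a$ and $t$, we have $a\in U_n^a(t)$ for all large $n$.*

(d) *$T_n(t/8)\subset\mu_{n+1}^{-1}D_n'(t/3)$ and $\mu_{n+1}^{-1}D'_n(t/2)\subset T_n(t)$.*

*Proof.* (a) Convexity and the last inclusion follow from the triangle inequality. Since $t\,r(a)-\|\zeta-a\|\le t\,r(\zeta)$, we have $D_n^a(t)\subset D_n(t)$. Conversely, a point $(\zeta,\lambda)\in D_n(t)$ lies in $D_n^\zeta(t)$.

(b) The numerator of $\varphi_n$ is a norm of the affine map $(\varrho_nx,\lambda,1/n)$, so its logarithm is plurisubharmonic. If $\varphi_n(x,\lambda)\le c$, then $|\lambda|\le c$ and $1/(cn)\le r(x)\le e^{-\|x\|}$. Hence the sublevel sets are bounded and closed in $X_m\times\mathbb C$. The last claim follows from (a) by compactness.

(c) By (2.1),
$$\|\pi_mx-a\|+\|\varrho_mx\|\le\|\pi_nx-a\|+2\|\varrho_nx\|,$$
which gives the inclusion. The second claim holds because $2\|\varrho_na\|+1/n\to0$.

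(d) Put
$$\nu=\|\varrho_nx\|+1/n,\qquad \nu'=\|\pi_{n+1}x-\pi_nx\|+\|\varrho_{n+1}x\|+1/n.$$
Then $x\in T_n(t)$ means $\nu<t\,r(\pi_nx)$, and $\mu_{n+1}(x)\in D'_n(t)$ means $\nu'<t\,r(\pi_{n+1}x)$. By (2.1), $\nu\le\nu'\le2\nu$ and $|r(\pi_{n+1}x)-r(\pi_nx)|\le\nu\le\nu/t$. So $r(\pi_nx)>8\nu/t$ implies $r(\pi_{n+1}x)>7\nu/t>3\nu'/t$, and $r(\pi_{n+1}x)>2\nu'/t$ implies $r(\pi_nx)>\nu/t$. ∎

## 3. LIFTING AND AVERAGING.

This section turns bounded sections over a tube into sections of a bundle over a finite dimensional base, and back.

Norm the fibers of $E$ by gluing the norms of local frames with a continuous partition of unity. Every holomorphic frame and its inverse are then locally bounded. Write $\mathcal O_b$ for bounded holomorphic sections. In §§3–4 we take $r$, as Proposition 2.1 allows, so that
$$
E\text{ has a holomorphic frame }e_a\text{ over each }B_a,\text{ with }e_a\text{ and }e_a^{-1}\text{ bounded.}\tag{3.1}
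$$
We shall use a standard consequence of the Cauchy estimates:

$(*)$ A locally bounded map into a Banach space of bounded vector valued functions, with the sup norm, is holomorphic if its compositions with all point evaluations are holomorphic.

Fix $n$, and let $B$ be the open unit ball of $\varrho_nX$. For $(\zeta,\lambda)\in D_n(1)$ let $\widehat E_{(\zeta,\lambda)}$ be the space of bounded holomorphic maps $\phi:B\to E$ with $\phi(y)\in E_{\zeta+\lambda y}$, under the sup norm.

If $(\zeta,\lambda)\in D_n^a(1)$, then $\zeta+\lambda B\subset B_a$. So $e_a$ identifies $\widehat E_{(\zeta,\lambda)}$ with the Banach space $\mathcal O_b(B,Z)$, and the two norms are equivalent uniformly over $D_n^a(1)$. Two such identifications differ by multiplication by $y\mapsto(e_a^{-1}e_b)(\zeta+\lambda y)$. By (3.1) and $(*)$, this element of $\mathcal O_b(B,\operatorname{End}Z)$ depends holomorphically on $(\zeta,\lambda)$. Therefore $\widehat E\to D_n(1)$ is a holomorphic Banach vector bundle.

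An open set $D\subset D_n(1)$ is *complete Hartogs* if $(\zeta,\lambda)\in D$ and $|\lambda'|\le|\lambda|$ imply $(\zeta,\lambda')\in D$.

**Proposition 3.1.** *For complete Hartogs $D\subset D_n(1)$ there are linear maps*
$$
L:\mathcal O_b(\mu_n^{-1}D,E)\to\mathcal O_b(D,\widehat E),\qquad R:\mathcal O(D,\widehat E)\to\mathcal O(\mu_n^{-1}D,E).
$$
*They commute with restriction to smaller such sets, do not increase sup norms, and satisfy $RL=1$.*

*Proof.* Put $(Lf)(\zeta,\lambda)(y)=f(\zeta+\lambda y)$. This is defined because $D$ is complete Hartogs, and it is holomorphic by $(*)$.

Given $\zeta+y\in\mu_n^{-1}D$, with $\zeta\in X_n$ and $y\in\varrho_nX$, choose $s>\|y\|$ with $(\zeta,s)\in D$, and put
$$
(R\Phi)(\zeta+y)=\frac1{2\pi i}\int_{|\lambda|=s}\Phi(\zeta,\lambda)(y/\lambda)\,\frac{d\lambda}{\lambda}.
$$
The integrand stays in the single fiber $E_{\zeta+y}$. It is holomorphic in $(\zeta,\lambda,y)$, since evaluation $\mathcal O_b(B,Z)\times B\to Z$ is holomorphic. By Cauchy's theorem the integral is independent of $s$. One value of $s$ serves for all nearby points, so $R\Phi$ is holomorphic. If $\Phi=Lf$, we are averaging the constant $f(\zeta+y)$, so $RL=1$. The claims about restrictions and norms are immediate from the formulas. ∎

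## 4. VANISHING AND APPROXIMATION ON A TUBE.

We now carry Theorem 1.4(a),(b) over to the tubes.

The coverings $(B_a)$ and $\mathfrak U_n(t)$ all have the index set $\Omega$. A Čech cochain is therefore restricted from one to a smaller one simply by restricting its components. Call a cochain with values in $\mathcal O^E$ *bounded* if each component is bounded. No common bound is required.

**Proposition 4.1.** *If $f$ is a bounded $q$-cocycle of $\mathfrak U_n(t)$, $q\ge1$, then $f=\delta g$ on $\mathfrak U_n(t/2)$ for a bounded cochain $g$ of $\mathfrak U_n(t/2)$.*

*Proof.* Applying $L$ to each component gives a cocycle $Lf$ of the covering of the Stein manifold $D_n(t)$ by the convex sets $D_n^a(t)$. By Theorem 1.4(a) and Leray's theorem, $Lf=\delta\Phi$ on this same covering. Hence $f=RLf=\delta R\Phi$. Since $\bigcap_iD_n^{a_i}(t/2)\Subset\bigcap_iD_n^{a_i}(t)$, each component of $\Phi$ is bounded on the smaller intersection. So $g=R\Phi$ is bounded on $\mathfrak U_n(t/2)$. ∎

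**Proposition 4.2.** *If $f\in\mathcal O_b(T_n(t),E)$ and $\varepsilon>0$, then there is a $g\in\mathcal O_b(T_{n+1}(1/2),E)$ with $\|f-g\|\le\varepsilon$ on $T_n(t/8)$.*

*Proof.* Use §3 with $n+1$ in place of $n$. As $\varphi_{n+1}\le\varphi_n$, the sets $D'_n(t/3)\subset D_n'(t/2)$ are complete Hartogs subsets of $D_{n+1}(1)$. By Proposition 2.2(d), $Lf$ is defined on $D'_n(t/2)$, which is a neighborhood of
$$K=\{(\zeta,\lambda)\in\Omega_{n+1}\times\mathbb C:\varphi_n(\zeta,\lambda)\le t/3\}.$$
In a pseudoconvex open set of finite dimension, plurisubharmonic and holomorphic hulls of compact sets agree [H, §4.3]. So by Proposition 2.2(b), $K$ is compact and holomorphically convex in $\Omega_{n+1}\times\mathbb C$, and a fortiori in $D_{n+1}(1)$.

Theorem 1.4(b) gives $\Phi\in\mathcal O(D_{n+1}(1),\widehat E)$ with $\|\Phi-Lf\|\le\varepsilon$ on $K$. Put $g=R\Phi$. It is bounded on $T_{n+1}(1/2)$, because $D_{n+1}(1/2)\Subset D_{n+1}(1)$. Finally, $g-f=R(\Phi-Lf)$ has norm at most $\varepsilon$ on $\mu_{n+1}^{-1}D_n'(t/3)$, which contains $T_n(t/8)$. ∎

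## 5. THE PROOF OF THEOREM 1.3(a),(c).

Part (a) is the case of (c) in which the bundle is a product. We prove (c) by a Mittag-Leffler argument.

*Proof of Theorem 1.3(c).* Represent a class in $H^q(\Omega,\mathcal O^E)$ by a cocycle $(f_{i_0\dots i_q})$ of a locally finite open covering $(W_i)$. Take an open covering $(W_i')$ such that the closure of $W_i'$ in $\Omega$ lies in $W_i$. Then the function
$$u(x)=\max\{\|f_{i_0\dots i_q}(x)\|:x\in W'_{i_0}\cap\dots\cap W'_{i_q}\}$$
is locally bounded. Each point thus has an open neighborhood that lies in some $W_i'$, on which $u$ is bounded, and over which $E$ has a bounded holomorphic frame with bounded inverse. Apply Proposition 2.1 to these neighborhoods. Then (3.1) holds, and by refinement our class is represented by a bounded cocycle $f$ of $(B_a)_{a\in\Omega}$.

Proposition 4.1 gives bounded cochains $g_n$ of $\mathfrak U_n(1/2)$ with $\delta g_n=f$. By Proposition 2.2(c), $g_{n+1}-g_n$ is a bounded $(q-1)$-cocycle of $\mathfrak U_n(1/4)$. By the same proposition we may choose $n(a)$ so that $V_a=U^a_{n(a)}(1/128)$ contains $a$, and then
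$$V_a\subset U_n^a(1/64)\subset T_n(1/64)\qquad\text{for }n\ge n(a).\tag{5.1}$$
It suffices to show that $f$ is a coboundary on the covering $\mathfrak V=(V_a)_{a\in\Omega}$ of $\Omega$.

*The case $q\ge2$.* By Proposition 4.1, $g_{n+1}-g_n=\delta h_n$ on $\mathfrak U_n(1/8)$. Turn $g_n$ and $h_n$ into cochains of $\mathfrak V$ as follows: restrict a component if all its indices $a$ satisfy $n(a)\le n$, and replace it by $0$ otherwise. Each component of the equations $\delta g_n=f$ and $g_{n+1}-g_n=\delta h_n$ then holds on $\mathfrak V$ for all large $n$. So each component of $g_n-\sum_{k<n}\delta h_k$ is eventually independent of $n$, and the limit $g$ satisfies $\delta g=f$.

*The case $q=1$.* Now $g_{n+1}-g_n$ is a section over $T_n(1/4)$. It is bounded on $T_n(1/8)$ by Proposition 2.2(b). Starting from $h_1=0$, use Proposition 4.2 to choose successively $h_{n+1}\in\mathcal O_b(T_{n+1}(1/2),E)$ with
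$$\|(g_{n+1}-g_n+h_n)-h_{n+1}\|\le2^{-n}\quad\text{on }T_n(1/64).$$
By (5.1), the sections $(g_n)_a-h_n$, $n\ge n(a)$, converge uniformly on $V_a$. Their limits form a holomorphic $0$-cochain $g$ with $\delta g=f$. This proves parts (a) and (c). ∎

## 6. DEFORMATION OF COCYCLES.

This section contains two facts about homotopies. The first comes from Theorem 1.3(c), and the second is finite dimensional.

Recall that the first Čech cohomology of any open covering injects into $H^1$. So by Theorem 1.3(c), a $1$-cocycle with values in any holomorphic Banach vector bundle over $\Omega$ is a coboundary on its own covering.

Let $\mathcal A$ be the Banach algebra $C([0,1],\operatorname{End}Z)$, and write a dot for $\partial/\partial s$. If $U\subset X$ is open and $A:U\to\mathcal A$ is holomorphic, then the linear equation
$$\dot u(x,s)=A(x,s)u(x,s),\qquad u(x,0)=1\tag{6.1}$$
has a unique solution for $0\le s\le1$, with values in $\mathrm{GL}(Z)$. The solution is holomorphic in $x$, since its Picard series converges locally uniformly.

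**Proposition 6.1.** *Let $(W_i)$ be an open covering of $\Omega$. Let $G_{ij}$ be holomorphic $\mathrm{GL}(Z)$-valued functions on neighborhoods of $(W_i\cap W_j)\times[0,1]$ in $X\times\mathbb C$. Suppose that $G_{ij}G_{jk}=G_{ik}$ for $s\in[0,1]$, and that $G_{ij}(x,0)=1$. Then there are $v_i\in\mathcal O(W_i,\mathrm{GL}(Z))$ with $G_{ij}(x,1)=v_i(x)v_j(x)^{-1}$.*

*Proof.* By $(*)$ and the compactness of $[0,1]$, $G_{ij}$ and $\dot G_{ij}$ are holomorphic as maps $W_i\cap W_j\to\mathcal A$. Let $F\to\Omega$ be the holomorphic bundle with fiber $\mathcal A$ in which an element $A$ of the $j$th chart becomes $G_{ij}AG_{ij}^{-1}$ in the $i$th chart. Differentiating the cocycle identity shows that $f_{ij}=\dot G_{ij}G_{ij}^{-1}$ satisfies
$$f_{ik}=f_{ij}+G_{ij}f_{jk}G_{ij}^{-1}.$$
Thus $(f_{ij})$, with $f_{ij}$ read in the $i$th chart, is a $1$-cocycle of $\mathcal O^F$. It is a coboundary, so there are $A_i\in\mathcal O(W_i,\mathcal A)$ with $f_{ij}=A_i-G_{ij}A_jG_{ij}^{-1}$, that is,
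$$\dot G_{ij}=A_iG_{ij}-G_{ij}A_j.$$
Let $u_i$ solve (6.1) with $A=A_i$. Over $W_i\cap W_j$ the product $G_{ij}u_j$ solves the same initial value problem, so $G_{ij}u_j=u_i$. Take $v_i=u_i(\cdot,1)$. ∎

**Proposition 6.2.** *Let $M$ be a finite dimensional Stein manifold, and let $\gamma\in\mathcal O(M,\mathrm{GL}(Z))$ be continuously homotopic to the constant $1$. Then there is a $k\in\mathcal O(M\times\mathbb C,\mathrm{GL}(Z))$ with $k(\cdot,0)=\gamma^{-1}$ and $k(\cdot,1)=1$.*

*Proof.* Divide $M\times\mathbb C\times Z$ by the $\mathbb Z$-action generated by $(\zeta,s,z)\mapsto(\zeta,s+1,\gamma(\zeta)z)$. The quotient is a holomorphic Banach vector bundle over the Stein manifold $M\times(\mathbb C/\mathbb Z)\cong M\times\mathbb C^*$. Its frames are the maps $h:M\times\mathbb C\to\mathrm{GL}(Z)$ with
$$h(\zeta,s+1)=\gamma(\zeta)h(\zeta,s).$$
A homotopy $\gamma_\theta$ from $\gamma_0=1$ to $\gamma_1=\gamma$ gives the continuous frame $\gamma(\zeta)^j\gamma_\theta(\zeta)$, where $\operatorname{Re}s=j+\theta$, $j\in\mathbb Z$, $0\le\theta<1$. By Theorem 1.4(c) there is a holomorphic frame $h$. Put $k(\zeta,s)=h(\zeta,s)h(\zeta,1)^{-1}$. ∎

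## 7. THE PROOF OF THEOREM 1.3(d).

We trivialize $E$ over an *increasing* sequence of open sets. For such a covering the transition functions between consecutive sets obey no cocycle condition, so each of them can be deformed to $1$ separately.

*Proof of Theorem 1.3(d). Step 1: a connection.* Cover $\Omega$ by the domains of holomorphic frames $e_i$, and let $\nabla_i=e_i\circ d\circ e_i^{-1}$. The differences $\nabla_j-\nabla_i$ form a holomorphic $1$-cocycle with values in the Banach vector bundle $\operatorname{Hom}(X,\operatorname{End}E)$. By Theorem 1.3(c) they equal $\omega_j-\omega_i$ for holomorphic sections $\omega_i$ of that bundle. So the operators $\nabla_i-\omega_i$ patch to a holomorphic connection $\nabla$ on $E$.

*Step 2: frames.* Let $c$ be a continuous frame of $E$ over $\Omega$. By Theorem 1.4(c), over each $\Omega_n$ there is a holomorphic frame $\sigma_n$ homotopic to $c|\Omega_n$. The set
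$$S_n=\{x\in X:\text{the segment }[\pi_nx,x]\text{ lies in }\Omega\}$$
is open and contains $\Omega_n$. For $x\in S_n$ let $\tau_n(x)$ be the $\nabla$-parallel transport of $\sigma_n(\pi_nx)$ along this segment. Locally in $x$, we can cut the segment into finitely many pieces that lie in charts, and transport along each piece is given by an equation of the form (6.1). Hence $\tau_n$ is a holomorphic frame over $S_n$. It extends $\sigma_n$.

Put $g_n=\tau_{n+1}^{-1}\tau_n$ on $S_n\cap S_{n+1}$. On $\Omega_n$ this function equals $\sigma_{n+1}^{-1}\sigma_n$, which is homotopic to $c^{-1}c=1$. Proposition 6.2 gives $k_n\in\mathcal O(\Omega_n\times\mathbb C,\mathrm{GL}(Z))$ with $k_n(\cdot,0)=g_n^{-1}|\Omega_n$ and $k_n(\cdot,1)=1$.

*Step 3: the deformation.* Let
$$W_n=\{x\in\Omega:\|\varrho_nx\|<\operatorname{dist}(x,X\setminus\Omega)\},$$
so that $W_n=X$ if $\Omega=X$. These open sets cover $\Omega$, and they increase by (2.1).

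If $x\in W_n$, then by (2.1) some ball about $x$ inside $\Omega$ contains $\pi_nx$ and $\pi_{n+1}x$. So the triangle with vertices $x,\pi_nx,\pi_{n+1}x$ lies in $\Omega$. Both $\pi_n$ and $\pi_{n+1}$ map this triangle into itself, so it lies in $S_n\cap S_{n+1}$. Consequently
$$G_n(x,s)=g_n(\pi_nx+s\varrho_nx)\,k_n(\pi_nx,s)$$
is defined and holomorphic on a neighborhood of $W_n\times[0,1]$. It satisfies $G_n(x,0)=1$ and $G_n(x,1)=g_n(x)$.

For $m>n$ we have $W_m\cap W_n=W_n$, and over this set we put
$$G_{mn}=G_{m-1}\cdots G_{n+1}G_n,\qquad G_{nm}=G_{mn}^{-1},\qquad G_{nn}=1.$$
This is a cocycle, with $G_{mn}(\cdot,0)=1$ and $G_{mn}(\cdot,1)=\tau_m^{-1}\tau_n$. Proposition 6.1 gives $v_n\in\mathcal O(W_n,\mathrm{GL}(Z))$ with $\tau_m^{-1}\tau_n=v_mv_n^{-1}$. The frames $\tau_nv_n$ therefore agree on overlaps, and define a holomorphic frame of $E$ over $\Omega$. This proves part (d). ∎

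## 8. THE PROOF OF THEOREM 1.3(b),(e),(f).

In view of (d), the three remaining parts are topological.

**Proposition 8.1.** *If $E$ is a continuous Banach vector bundle with fiber $Z$ over a separable metric space $M$, and $Z_1=\ell_p(Z)$, then $E\oplus(M\times Z_1)\cong M\times Z_1$ continuously.*

*Proof.* Take a locally finite continuous partition of unity $\sum_{j\ge1}\chi_j^2=1$, $\chi_j\ge0$, such that $E$ has a continuous frame $e_j$ near $\operatorname{supp}\chi_j$. Define $I(x):E_x\to Z_1$ and $P(x):Z_1\to E_x$ by
$$Iv=(\chi_je_j^{-1}v)_{j\ge1},\qquad P(z_1,z_2,\dots)=\sum_j\chi_je_jz_j.$$
Both are norm continuous in $x$, and $PI=1$. Thus $Q=IP$ and $Q'=1-Q$ are complementary projections of $Z_1$, with $Q'I=0$ and $PQ'=0$. The map $E_x\oplus\ell_p(Z_1)\to\ell_p(Z_1)$ given by
$$(v;w_1,w_2,\dots)\mapsto(Iv+Q'w_1,\ Qw_1+Q'w_2,\ Qw_2+Q'w_3,\ \dots)$$
has the inverse
$$(u_1,u_2,\dots)\mapsto(Pu_1;\ Q'u_1+Qu_2,\ Q'u_2+Qu_3,\ \dots),$$
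and both maps are norm continuous in $x$. Finally, $\ell_p(Z_1)\cong Z_1$ by renumbering coordinates. ∎

*Proof of Theorem 1.3(b),(e),(f).* For (b), apply (d) to the holomorphic bundle $E\oplus(\Omega\times Z_1)$. Its fiber is $Z\oplus Z_1\cong Z_1$, and it is continuously trivial by Proposition 8.1.

A bundle over a paracompact space is continuously trivial if either its structure group or its base is contractible. Kuiper [K] proved that $\mathrm{GL}(\ell_2)$ is contractible. So $E$ is continuously trivial in (e) and in (f), and (d) applies again. All of Theorem 1.3 is now proved. ∎

## 9. DISCUSSION.

We close by comparing this proof with earlier work and recording its sources. Section numbers of [P2] refer to the 2005 arXiv version.

The only earlier proof of the whole of Theorem 1.3 that we know is that of [P2]. The later papers [LP, P3] extend the vanishing theorem to cohesive sheaves, and [P3] cites [P2] for holomorphic triviality. The present proof dispenses with the following parts of [P2].

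* The nonabelian theory of [P2, §§5–6] consists of Cartan splitting, Cousin–Cartan induction, Runge approximation and limit arguments for $\mathrm{GL}(Z)$-valued maps and their homotopies. It is replaced by §§6–7 above.
* The approximation of continuous sections by locally Lipschitz ones in [P2, §8] is not needed, since we only use the continuous frame on the slices $\Omega_n$.
* The homotopies and the inductive gluing of [P2, §7] are replaced by the formula in Proposition 8.1.
* The exhaustion, approximation and $\bar\partial$ lemmas that [P2, §§2–4] imports from other papers are replaced by §§2–4 above. Because $r$ is Lipschitz, constant multiples of one radius function suffice.

We do not draw more heavily on finite dimensional theory than [P2] does. That paper uses Grauert's theorem for $\mathrm{GL}(Z)$, with parameters and approximation, together with Stein theory for Banach space valued functions. By Theorem 1.4(c) and Proposition 8.1, a holomorphic Banach vector bundle over a Stein manifold is a direct summand of a trivial one. So Theorem 1.4(a),(b) reduces to the case of Banach space valued functions.

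Many individual devices are borrowed. Plurisubharmonic domination and exhaustion by tubes are due to Lempert [L1–L3]. The study of a tube through a finite dimensional Hartogs domain and its circle action goes back to [L1, L3, P1]. Working with bounded cochains, which avoids Runge approximation of unbounded functions on balls, is Patyi's idea [P2], and the limit argument of §5 follows the pattern of [L3, P2]. Sets like the $W_n$ of §7 are familiar from the solution of the Levi problem by Gruman and Kiselman [GK]. The cocycle in Step 1 of §7 is Atiyah's [A]. Linearizing a family of multiplicative cocycles by its logarithmic derivative is a classical tool of the Oka–Grauert theory, and it appears for a covering by two sets in [P2, Proposition 5.8]. Proposition 6.2 is a clutching construction, and Proposition 8.1 is Eilenberg's swindle.

The main point that we have not seen elsewhere is the deduction in §7. It shows that, over a pseudoconvex open set in a space with a Schauder basis, the Oka principle (d) follows from its finite dimensional case and the vanishing of $H^1$ for all holomorphic Banach vector bundles.
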